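\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\pad}{\operatorname{ad}^{\rm par}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
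\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A Torelli alternative for parabolic principal bundles]{A Torelli alternative for moduli spaces of parabolic principal bundles on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex group, and let $\cM_L$ be the moduli space of parabolic $G$-bundles on $\P^1$ with $n\geq 5$ marked points, for arbitrary parabolic types and an arbitrary weight $L$ admitting stable bundles. Under a largeness condition on the types, which holds for instance for full flags, we show that $\cM_L$ either determines the marked points or is independent of them. The second case occurs exactly when the non-stable bundles contain a divisor. Under a slightly stronger condition, all isomorphisms between moduli spaces of the first kind are compositions of M\"obius maps, isomorphisms of groups and elementary transformations. Symplectic examples of unbounded dimension show that the largeness condition cannot be dropped. The proofs use the Knizhnik--Zamolodchikov connection and the rigidity of Teichm\"uller space.
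\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple, simply connected complex group with center $Z$, Lie algebra $\g$ and highest root $\theta$. Normalize the invariant form by $(\theta,\theta)=2$. A \emph{type} consists of $G$ and proper standard parabolic subgroups $P_1,\dots,P_n$. Let $z=(z_1,\dots,z_n)$ be distinct points of $\C\subset\P^1$, and let $S$ be their sum. A \emph{quasi parabolic $G$-bundle} is a $G$-bundle $E$ on $\P^1$ with a point of $E_{z_i}/P_i$ for each $i$. These objects form a smooth stack $\Bun_z$. A \emph{weight} $L=(\ell;\lambda_1,\dots,\lambda_n)$ consists of ample classes $\lambda_i$ on $G/P_i$ and an integer $\ell>\max_i(\lambda_i,\theta)$. It defines a notion of stability and a projective moduli space $\cM_L(z)$. We always assume that $n\geq5$ and that stable bundles exist.

For $G={\rm SL}_2$ two behaviours are known. For some weights $\cM_L(z)$ is a projective space, or more generally does not depend on $z$. For the weights in the interior of a certain polytope, it is a small modification of the blow-up of $\P^{n-3}$ at $n$ points (\cite{Ba91,Mu05}). For these weights and general $z$, Araujo, Fassarella, Kaur and Massarenti proved that every automorphism is an elementary transformation (\cite{AFKM}). Wall crossing for ${\rm SL}_r$ was studied in \cite{MY}.

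Much more is known on curves of large genus. See \cite{KP95,HR04,BGM13} for vector bundles, \cite{AG21} for vector bundles with full flags in genus at least $6$, and \cite{BH12,Fr} for principal bundles. Parabolic $G$-bundles are listed as a further problem in \cite{Fr}. A recent result in genus one and rank three is in \cite{AKL}. The main tools in this literature are the fibers of the Hitchin map and Hecke curves. Both are hard to control on $\P^1$ when the group and the types are arbitrary.

Our purpose is to decide, for all groups and all weights, when $\cM_L(z)$ remembers $z$, and to describe its isomorphisms when it does. The hypotheses concern only the type.

\begin{say}{\bf Large types.}\label{large}
Set $X=\prod_i G/P_i$. Let $E_\theta$ be the $G$-bundle induced from $\O(1)$ by the coroot $\theta^\vee$. The group $\Gamma=\Aut(E_\theta)$ acts on $X$ by evaluation at the points $z_i$, and $G$ acts diagonally. For $K=G$ or $\Gamma$ put
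$$
I_K=\{(\gamma,x)\in K\times X \mid \gamma\notin Z,\ \gamma x=x\}.
$$
We call the type \emph{large} if $\dim I_G\leq\dim X-2$ and $\dim I_\Gamma\leq\dim X-1$ for all $z$. This is an analogue of the $2$-large representations of \cite{Sc95} and of the very good stacks of \cite{BD}. We call it \emph{very large} if moreover, for all $z$, the following locus has codimension at least $2$: the set of $x\in X$ for which some nonzero $s\in\g\otimes H^0(\P^1,\O(1))$ has $s(z_i)$ in the stabilizer of $x_i$ for every $i$.

Suppose that $m$ of the $P_i$ are Borel subgroups, and let $h$ be the Coxeter number. By Lemma~\ref{criteria}, the type is large if $m\geq5$ or $n\geq\dim G+4$. It is very large if $(m-4)h>4$ or $n\geq2\dim G+2$.
\end{say}

We say that $L$ is \emph{amply stable} if the non-stable bundles have codimension at least $2$ in $\Bun_z$. A \emph{pseudo-isomorphism} is a birational map which is an isomorphism in codimension one. Our main result is the following alternative.

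\begin{thm}\label{main}
Fix a large type and a weight $L$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $L$ is amply stable for no $z$, and the varieties $\cM_L(z)$ are all isomorphic.
\item[(ii)] $L$ is amply stable for every $z$, and $\cM_L(z)$ determines $(\P^1,S)$. More precisely, let $\cM'_{L'}(z')$ be the moduli space for an amply stable weight of any large type $(G';P'_1,\dots,P'_{n'})$ with $n'\geq5$. If $\cM_L(z)$ and $\cM'_{L'}(z')$ are pseudo-isomorphic, then $n=n'$ and a M\"obius map carries $S$ to $S'$.
\end{itemize}
\end{thm}

No genericity is required of the points or of the weight.

\begin{say}{\bf Elementary transformations.}\label{el}
Let $I\subset G_{\rm ad}(\C((t)))$ be the standard Iwahori subgroup and set $\Omega=N(I)/I$. This group is $\pi_1(G_{\rm ad})$, so it is isomorphic to $Z$. It permutes the standard parahoric subgroups. Each $P_i$ defines such a subgroup at $z_i$. Suppose that $\omega_i\in\Omega$ carries it to the parahoric subgroup defined by a parabolic $P_i'$. Regluing at each $z_i$ by $\omega_i$ turns a quasi parabolic $G_{\rm ad}$-bundle of type $(P_i)$ into one of type $(P'_i)$, and multiplies its topological type by $\prod\omega_i$. A topologically trivial $G_{\rm ad}$-bundle on $\P^1$ lifts to $G$, uniquely up to isomorphism. So when $\prod\omega_i=1$ we get an operation on quasi parabolic $G$-bundles, the \emph{elementary transformation} $el_\omega$.

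We call a map \emph{modular} if it is a composition of pull-back by a M\"obius map, an isomorphism of pinned groups, and an elementary transformation.
\end{say}

\begin{thm}\label{iso}
Every pseudo-isomorphism between moduli spaces of very large types with amply stable weights is modular.
\end{thm}

For full flags, the anticanonical weight gives a Fano variety $\cM_F$ (Lemma~\ref{fano}).

\begin{Corollary}\label{aut}
Suppose that all $P_i$ are Borel subgroups and $(n-4)h>4$. Then, for every $z$,
$$
\Aut(\cM_F)\ \cong\ Z^{n-1}\rtimes\big(\Out(G)\times\Aut(\P^1,S)\big).
$$
\end{Corollary}

Among all pairs $(G,n)$ with $n\geq5$, the corollary omits five. Two are ${\rm SL}_2$ with $n=5,6$, treated in \cite{AFKM} for general points. The others are ${\rm SL}_3$, ${\rm SL}_4$ and ${\rm Sp}_4$ with $n=5$. Theorem~\ref{main} applies to all five.

One might expect ample stability alone to imply the Torelli property. It does not.

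\begin{Proposition}\label{example}
Let $G={\rm Sp}_{2k}$ with $k\geq2$, let $n=2k+1$, and let $G/P_i=\P^{2k-1}$ for all $i$. Then $\cM_L(z)$ is independent of $z$ for every $L$. For a suitable amply stable weight it is the blow-up of a toric variety of dimension $n(n-3)/2$ at a point of the open orbit, and its automorphism group contains the symmetric group $S_n$.
\end{Proposition}

Both halves of Theorem~\ref{main} come from one observation. The Knizhnik--Zamolodchikov connection is of second order on the ring of conformal blocks, but once the equation of a rigid divisor is inverted it yields a connection by derivations. So the complement of such a divisor does not depend on $z$, which gives (i). In case (ii), this allows us to continue a single pseudo-isomorphism to a biholomorphism of Teichm\"uller spaces, and we conclude by the theorem of Royden and Earle--Kra. The underlying relation between heat operators, symmetric $2$-tensors and deformations is due to Hitchin (\cite{Hi90}).

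Section~\ref{prelim} collects what we need about the moduli spaces. In Section~\ref{rigid} we prove the first half of Theorem~\ref{main}. In Section~\ref{tensors} we compute the symmetric $2$-tensors on $\cM_L$, and in Section~\ref{torelli} we use them to prove the second half. Theorem~\ref{iso} and Corollary~\ref{aut} are proved in Section~\ref{autos}, and Proposition~\ref{example} in Section~\ref{symp}.

\section{Moduli spaces of parabolic $G$-bundles on $\P^1$}\label{prelim}

\begin{say}{\bf The theta divisor.}\label{theta}
The quasi parabolic bundles with trivial underlying bundle form the open substack $[X/G]\subset\Bun_z$. Its complement is a prime divisor $\Theta$, whose general point has underlying bundle $E_\theta$.

Let $\g=\bigoplus_{j=-2}^2\g_j$ be the grading given by $\theta^\vee$. Let $e\in\g_2$ and $f\in\g_{-2}$ complete $\theta^\vee$ to an $\mathfrak{sl}_2$-triple, and set $u(s)=\exp(se)$. We write $w$ for the coordinate on $\P^1$. The elements of $\Gamma$ are the maps $l\exp(\gamma_1(w)+\gamma_2(w))$, where $l$ centralizes $\theta^\vee$ and $\gamma_j$ is a $\g_j$-valued polynomial of degree at most $j$. Thus $\dim\Gamma=\dim G+1$, and an element of $\Gamma$ is determined by its values at three points.

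Consider the family of ${\rm SL}_2$-bundles, trivialized over $\C$, with transition matrix $\left(\begin{smallmatrix}w^{-1}&0\\-\epsilon&w\end{smallmatrix}\right)$ at infinity. Induce it to $G$ by the triple above. This gives a versal deformation of $E_\theta$, hence a smooth morphism
$$
X\times\A^1\longrightarrow\Bun_z
$$
under which $\Theta$ pulls back to $(\epsilon=0)$. For $\epsilon=\tau^2\neq0$, the sections $\tau^{-1}(1,0)$ and $\tau^{-1}(w,\epsilon)$ form a global frame. One passes from the given trivialization to this frame by
\begin{equation}\label{gauge}
\gamma_\tau(w)=u(-w)\,\theta^\vee(\tau).
\end{equation}
\end{say}

\begin{say}{\bf Line bundles and moduli spaces.}\label{blocks}
By \cite{LS97}, $\Pic(\Bun_z)=\Z\Theta\oplus\Pic(X)$. We write a class as $\nu=(\ell;\lambda)$ and call $\ell$ its \emph{level}. Set $A_\lambda=H^0(X,\lambda)^G$ and $A=\bigoplus_\lambda A_\lambda$. Restriction to $[X/G]$ gives an inclusion
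$$
V_\nu(z):=H^0(\Bun_z,\nu)\ \subset\ A_\lambda .
$$
The image consists of the elements with a pole of order at most $\ell$ along $\Theta$. This is the space of conformal blocks (\cite{LS97}). It vanishes unless all $\lambda_i$ are dominant with $(\lambda_i,\theta)\leq\ell$. In particular, \emph{every prime divisor of $\Bun_z$ has positive level}.

We use the following facts from \cite{TW03} and \cite[Theorem 9.6]{Te00}. For a weight $L$, the semistable locus has the normal projective good moduli space $\cM_L(z)=\Proj\bigoplus_kV_{kL}(z)$. A multiple of $L$ descends to an ample line bundle. Sections of $kL$ on the semistable locus extend to $\Bun_z$. The existence of stable bundles does not depend on $z$.

We denote by $U\subset\cM_L(z)$ the smooth open set of stable bundles with automorphism group $Z$, and put $U^\circ=U\setminus\Theta$.
\end{say}

\begin{say}{\bf Higgs fields.}
Let $\pad E\subset\ad E$ be the sheaf of infinitesimal automorphisms of a quasi parabolic bundle. A \emph{Higgs field} is a section $\Phi$ of $(\pad E)^\vee\otimes K_{\P^1}$. Equivalently, it is a logarithmic $\ad E$-valued form whose residues lie in the nilradicals of the parabolic subalgebras. The Higgs fields on $E\in U$ form the cotangent space $T^*_EU$.

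On the trivial bundle, $\Phi=\sum_i a_i\,dw/(w-z_i)$ with $\sum a_i=0$. Here $a_i$ is the image of a covector under the moment map $T^*(G/P_i)\to\g$.
\end{say}

\begin{Lemma}\label{criteria}
The numerical conditions in Paragraph~\ref{large} imply that the type is large, respectively very large.
\end{Lemma}

\begin{proof}
A non-central element of $G$, or a nonzero element of $\g$, acts nontrivially on each $G/P_i$. An element of $\Gamma\setminus Z$ takes central values at no more than two points. A nonzero $s\in\g\otimes H^0(\O(1))$ vanishes at no more than one point, and matters only up to a scalar. The conditions on $n$ follow by counting dimensions.

For the conditions on $m$ we may discard the factors which are not $G/B$. Write $D(g)$ for the dimension of the conjugacy class of an element $g$ of $G$ or $\g$. The fixed locus of $g$ in $G/B$ has codimension $D(g)/2$. Along a Jordan class $D$ is constant, and the semisimple part has $r$ moduli, where $r$ is the corank of the root system of its centralizer. A subsystem of corank $r$ has at most $h(\rk G-r)$ roots, so $r\leq D/h\leq D/2$. A non-central Jordan class therefore contributes at most
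$$
D+r+\dim X-5D/2\ \leq\ \dim X-2
$$
to $\dim I_G$.

Next let $\gamma\in\Gamma\setminus Z$ have Levi part $l$. Put $D_i=D(\gamma(z_i))$, and label the points so that $D_5>0$. Each $\gamma(z_i)$ has semisimple part conjugate to that of $l$. After stratifying, $l$ moves in a family of dimension $d+r$. Here $d$ is the dimension of its class in the Levi subgroup, and $r\leq D_4/2$. For fixed $l$, the element $\gamma(z_i)$ moves in dimension at most $(D_i-d)/2$, by \cite[Proposition 1.2]{Lu84}. Since three values determine $\gamma$, the stratum contributes at most
$$
d+r+\sum_{i\leq3}\frac{D_i-d}{2}+\dim X-\sum_{i\leq5}\frac{D_i}{2}\ \leq\ \dim X-\frac{D_5}{2}\ \leq\ \dim X-1
$$
to $\dim I_\Gamma$.

Finally let $s\neq0$, and order $D_i=D(s(z_i))$ increasingly. Then $D_5>0$, and $s$ is determined by $s(z_1)$ and $s(z_2)$. So the pairs $(s,x)$ have dimension at most
$$
\dim X+(D_1+D_2)\Big(1+\frac1h\Big)-\sum_{i\leq m}\frac{D_i}2\ \leq\ \dim X+D_5\Big(\frac2h-\frac{m-4}2\Big)\ <\ \dim X .
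$$
Dividing by the scaling of $s$ gives codimension at least $2$.
\end{proof}

\begin{Lemma}\label{codim}
For a large type, $\cM_L(z)\setminus U$ has codimension at least $2$ in $\cM_L(z)$.
\end{Lemma}

\begin{proof}
Let $E$ be polystable with $H=\Aut(E)\neq Z$, and put $N=H^1(\pad E)$. By the slice theorem (\cite{AHR}), $\cM_L(z)$ is \'etale locally $N/\!/H$, of dimension $\dim N-\dim H$. The stratum of $E$ has dimension $\dim N^H$.

Let $\Sigma\subset H$ be a maximal torus if $\dim H>0$, and the group generated by an element of $H\setminus Z$ otherwise. Trivialize the fibers $E_{z_i}$ so that $\Sigma$ acts on them through one embedding in $G$. The flags then give a point $x\in X^\Sigma$. The moving part of $\ad E$ is self-dual, so it has degree $0$. Riemann--Roch gives
$$
\dim N/N^\Sigma-(\dim H-\dim\Sigma)=\codim_xX^\Sigma-\dim G/Z_G(\Sigma).
$$
Also $\dim I_G\geq\dim G/Z_G(\Sigma)+\dim\Sigma+\dim_xX^\Sigma$. So the right hand side is at least $\dim\Sigma+2$, and $\dim N^H\leq\dim N-\dim H-2$.
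\end{proof}

Hence, if the type is large and $L$ is amply stable, the preimage of $U$ has complement of codimension at least $2$ in $\Bun_z$. Sections of line bundles can then be computed on $U$.

\begin{Lemma}\label{fano}
If all $P_i$ are Borel subgroups, the anticanonical weight $L_F=(2h^\vee;2\rho,\dots,2\rho)$ has stable bundles and is amply stable. Hence $\cM_F:=\cM_{L_F}(z)$ is Fano.
\end{Lemma}

\begin{proof}
Consider a reduction of $E$ to the parabolic subgroup defined by a real cocharacter $\xi$ of norm $1$. Let $d_j$ and $\chi_j$ be the rank and the Euler characteristic of the graded piece of $\pad E$ of $\xi$-weight $j$. By Riemann--Roch, $\chi_j+\chi_{-j}=-(n-2)d_j$ for $j\neq0$, and the parabolic degree of the reduction with respect to $L_F$ is
\begin{equation}\label{degree}
\sum_{j>0}j(\chi_j-\chi_{-j})=\sum_{j>0}j\big(-2\chi_{-j}-(n-2)d_j\big).
\end{equation}

Suppose that a closed irreducible substack of codimension at most $1$ consists of non-stable bundles. Its general point has a reduction of non-negative degree. Perturbing $\lambda_1$, we find rational weights $L$ arbitrarily close to $L_F$ for which this substack is unstable. Take the Harder--Narasimhan reduction of its general point with respect to $L$. The negative pieces have no sections, so $-\chi_{-j}\geq0$ for $j>0$. The sum of these numbers is the codimension of the stratum, which is at most $1$. Thus \eqref{degree} is at most $-\sum_{j>0}jd_j$, which is bounded away from $0$. But the degree with respect to $L$ is positive, and the two degrees differ by an amount tending to $0$. This is a contradiction.
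\end{proof}

\begin{Remark}
Amply stable weights are also plentiful for other types. Let $\varepsilon_i$ be the least nonzero fractional part of $(\alpha,\lambda_i)/\ell$, over all roots $\alpha$. By Riemann--Roch, the bundles having a reduction of non-negative degree to a maximal parabolic subgroup $Q$ have codimension at least $\sum\varepsilon_i-\dim G/Q$. So $L$ is amply stable whenever $\sum\varepsilon_i\geq\dim G/B+2$.
\end{Remark}

\section{Models that do not depend on the points}\label{rigid}

\begin{say}{\bf The Knizhnik--Zamolodchikov connection.}\label{kz}
The subspace $V_\nu(z)\subset A_\lambda$ depends only on the image of $z$ in $M_{0,n}$. We work locally on $M_{0,n}$, with a holomorphic choice of representatives $z$. Let $\Omega_{ij}$ be the Casimir tensor acting on the $i$-th and $j$-th factors of $A$. For a vector field $\partial=\sum\mu_i\,\partial/\partial z_i$ set
$$
H=\sum_{i<j}\frac{\mu_i-\mu_j}{z_i-z_j}\,\Omega_{ij}.
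$$
By \cite{TUY89}, the spaces $V_\nu(z)$ form a subbundle $V_\nu$ of the trivial bundle with fiber $A_\lambda$, and
\begin{equation}\label{heat}
\big((\ell+h^\vee)\partial-H\big)V_\nu\subset V_\nu .
\end{equation}

The operator $H$ has order two and kills $1$. So $\{s,s'\}=H(ss')-sHs'-s'Hs$ is a symmetric biderivation of $A$. Restricting it to the field $\C(X)^G$ gives a rational symmetric $2$-tensor $\sigma(\mu)$, the symbol of $H$.

For any rational symmetric $2$-tensor $q$ and sections $s_1,\dots,s_4$ of one line bundle, put
$$
W_q(s_1,s_2,s_3,s_4)=s_2^2s_4^2\;q\big(d(s_1/s_2),d(s_3/s_4)\big).
$$
This expression is multilinear in the $s_i$. Applying \eqref{heat} to $s,s'\in V_\nu$ and to $ss'$ gives $\{s,s'\}\equiv\ell\,\partial(ss')$ modulo $V_{2\nu}$. The terms involving $\partial$ cancel in $W$, so
\begin{equation}\label{wronski}
W_{\sigma(\mu)}\big(V_\nu^{\otimes4}\big)\subset V_{4\nu}.
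\end{equation}
\end{say}

\begin{Proposition}\label{derivation}
Let $L$ and $D$ be classes of levels $\ell$ and $a>0$. Assume that $V_{jD}$ has rank one for all $j\geq0$, and that for each $k\geq0$ the rank of $V_{kL+jD}$ is bounded in $j$. Let $v$ be a local generator of $V_D$, and set
$$
\cR_k=\bigcup_{j\geq0}v^{-j}V_{kL+jD},\qquad \kappa_k=k\ell+h^\vee .
$$
Then the vector bundle $\cR_k$ is preserved by $\kappa_k\partial-H$ and by
$$
\delta s=\partial s+\frac{k\ell\,s\,\partial v-\{s,v\}}{a\,v}.
$$
The operator $\delta$ is a derivation of $\cR=\bigoplus_k\cR_k$. Consequently, $\cR$ is a holomorphically locally trivial bundle of graded algebras on $M_{0,n}$.
\end{Proposition}

\begin{proof}
The union is increasing, so $\cR_k=v^{-j}V_{kL+jD}$ for all large $j$. By \eqref{heat},
$$
c_j=v^{-j}\big((ja+h^\vee)\partial-H\big)v^j
$$
is a function on the base. Let $s$ be a local section of $\cR_k$. For large $j$, \eqref{heat} shows that $\cR_k$ contains
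$$
v^{-j}\big((\kappa_k+ja)\partial-H\big)(sv^j)-c_js\ =\ (\kappa_k\partial-H)s+ja\,\delta s .
$$
Using two values of $j$, we see that both summands lie in $\cR_k$.

Each term of $\delta$ is a derivation of $\cR$, and $\delta-\partial$ is linear over the functions on the base. Moreover $\delta$ depends linearly on $\partial$. So $\delta$ is a connection by derivations, and parallel transport along the rays of a polydisc trivializes $\cR$ as a bundle of graded algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, first part]
Suppose that $L$ is not amply stable for some $z$, and let $D\subset\Bun_z$ be a prime divisor of non-stable bundles. Replace $L$ by a multiple that descends to $\cM_L(z)$.

A section of $kL$ with poles along $D$ is regular over $U$. By Lemma~\ref{codim} and normality it extends to $\cM_L(z)$, hence to the semistable locus, hence to $\Bun_z$. Therefore
$$
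\dim V_{kL+jD}(z)=\dim V_{kL}(z)\qquad\text{for all }j,k\geq0 .
$$
These dimensions do not depend on $z$. So Proposition~\ref{derivation} applies, with $\cR_k=V_{kL}$. Since $M_{0,n}$ is connected, the varieties $\cM_L(z)$ are all isomorphic.

By Lemma~\ref{codim}, their class group has rank less than $\rk\Pic(\Bun_z)$, because the nonzero class $D$ is trivial over $U$. For an amply stable weight the two ranks agree. Hence $L$ is amply stable for no $z$.
\end{proof}

\section{Symmetric $2$-tensors}\label{tensors}

In this section the type is large and $L$ is amply stable. We regard symmetric tensors as functions on the cotangent bundle.

\begin{say}{\bf Moment maps.}\label{moment}
Let $\hg_i=H^0(G/P_i,T)$. By \cite{De77}, $\hg_i=\g$ except in three cases, in which we call $i$ \emph{exceptional}:
\begin{itemize}
\item[-] $\P^{2k-1}$, with $\mathfrak{sp}_{2k}\subset\mathfrak{sl}_{2k}$ and $k\geq2$;
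\item[-] the spinor variety, with $\mathfrak{so}_{2k+1}\subset\mathfrak{so}_{2k+2}$ and $k\geq3$;
\item[-] the quadric $Q^5$, with $G$ of type $G_2$ and $\hg_i=\mathfrak{so}_7$.
\end{itemize}
In these cases $\hg_i=\g\oplus\mathfrak v$, where $\mathfrak v$ is an irreducible orthogonal representation different from $\g$.

We write the moment map $T^*(G/P_i)\to\hg_i$ as $a_i+b_i$, with $b_i=0$ if $i$ is not exceptional. Its image contains the minimal nilpotent orbit of $\hg_i$, and this orbit contains the long root vectors of $\g$. The image of $a_i$ also contains the short root vectors, because the highest short root involves every simple root.

Put $g_{ij}=(a_i,a_j)$ and $g^{\mathfrak v}_{ij}=(b_i,b_j)$ for $i\neq j$. As a function,
\begin{equation}\label{gaudin}
\sigma(\mu)=\sum_{i<j}\frac{\mu_i-\mu_j}{z_i-z_j}\,g_{ij}=\frac12\sum_i\mu_i\Res_{z_i}\frac{(\Phi,\Phi)}{dw}.
\end{equation}
Up to the factor $\frac12$, this is the pairing of $\mu\in T_zM_{0,n}$ with the quadratic differential $(\Phi,\Phi)\in H^0(K_{\P^1}^2(S))$. In particular $\sigma(\mu)$ is regular on $U$.
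\end{say}

\begin{Lemma}\label{open}
There is no nonzero vector field on $U^\circ$. The space $\cQ=H^0(U^\circ,{\rm Sym}^2T)$ does not depend on $z$, and is spanned by the $g_{ij}$ and the $g^{\mathfrak v}_{ij}$. For each cross-ratio $\chi$ there is a linear form $\Lambda$ on $\cQ$ with $\Lambda\circ\sigma=d\log\chi$ on $M_{0,n}$. In particular $\sigma:T_zM_{0,n}\to\cQ$ is injective.
\end{Lemma}

\begin{proof}
Let $Y\subset T^*X$ be defined by $\sum a_i=0$. Over a point whose stabilizer has dimension $d$, the fiber of $Y$ has dimension $\dim X-\dim G+d$. By largeness, such points have codimension at least $d+2$ when $d\geq1$. So $Y$ is a complete intersection, and its part over $U^\circ$ is smooth with complement of codimension at least $2$. Thus $Y$ is normal, and the symmetric tensors on $U^\circ$ form the ring $\O(Y)^G$.

By Grauert--Riemenschneider, $H^{>0}(T^*X,\O)=0$. The Koszul complex then shows that $\O(T^*X)^G\to\O(Y)^G$ is onto. In degree one we have $\big(\bigoplus\hg_i\big)^G=0$. In degree two, no invariant involves only one factor, because $G$ has a dense orbit in $T^*(G/P_i)$ by Richardson's theorem. The remaining invariants are spanned by the $g_{ij}$ and the $g^{\mathfrak v}_{ij}$.

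Now choose distinct $w_1,\dots,w_4\in\C$ and put $\alpha_i=\prod_{j\neq i}(w_i-w_j)^{-1}$. There is a point of $Y$ with moments $\alpha_iu(w_i)f$ for $i\leq4$ and $0$ for $i>4$. At this point
$$
g_{12}=g_{34}=x,\qquad g_{13}=g_{24}=y,\qquad g_{14}=g_{23}=-x-y,
$$
where $x/y$ is a nonconstant function of the $w_i$. Write $z_{ij}=z_i-z_j$. Evaluating $\sigma$ at this point gives
$$
x\,d\log\frac{z_{12}z_{34}}{z_{14}z_{23}}+y\,d\log\frac{z_{13}z_{24}}{z_{14}z_{23}}.
$$
Linear combinations of two such evaluations give the required forms $\Lambda$.
\end{proof}

\begin{Proposition}\label{regular}
The elements of $\cQ$ which are regular on $U$ are exactly the $\sigma(\mu)$ with $\mu\in T_zM_{0,n}$. If $\mu\neq0$ in $T_zM_{0,n}$, then $\sum_{i<j}\big((\mu_i-\mu_j)/z_{ij}\big)^2g_{ij}$ is not regular on $U$.
\end{Proposition}

\begin{proof}
Let $q=\sum_{i<j}(c_{ij}g_{ij}+c'_{ij}g^{\mathfrak v}_{ij})$ be regular on $U$. Consider the scheme of Higgs fields over the family $X\times\A^1$ of Paragraph~\ref{theta}. It is the kernel of a map of vector bundles. By largeness, the locus where the automorphism group has dimension $d\geq1$ has codimension at least $d+2$ in $X\times\A^1$. As in Lemma~\ref{open}, this scheme is a normal local complete intersection, and $q$ extends to a regular function on it.

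Let $p\in\{1,2\}$. Choose covectors $\eta_i\in T^*(G/P_i)$ whose moments $a_i+b_i$ have $\theta^\vee$-weight $-p$ and satisfy
\begin{equation}\label{moments}
\sum_iz_i^ma_i=0\qquad\text{for }0\leq m\leq p .
\end{equation}
In the trivialization over $\C$, take $\Phi=\sum a_i\,dw/(w-z_i)$ for every $\epsilon$. By \eqref{gauge} and \eqref{moments}, for $\epsilon\neq0$ this is the Higgs field on the trivial bundle given by the covectors $\gamma_\tau(z_i)\eta_i$. By Hartogs' theorem, it is regular at $w=\infty$ for $\epsilon=0$ as well. Along this family $q$ equals $\epsilon^{-p}q\big((u(-z_i)\eta_i)_i\big)$. Since $q$ is regular, we conclude that
\begin{equation}\label{test}
q\big((u(-z_i)\eta_i)_i\big)=0 .
\end{equation}

First take $p=2$, $a_i=\alpha_if$ and $b_i=0$. Then \eqref{test} says that
\begin{equation}\label{form}
\sum_{i<j}c_{ij}z_{ij}^2\,\alpha_i\alpha_j=0\quad\text{whenever}\quad\sum\alpha_i=\sum z_i\alpha_i=\sum z_i^2\alpha_i=0 .
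\end{equation}
So this quadratic form lies in the ideal of the three linear forms. Hence $c_{ij}z_{ij}^2=\pi_i(z_j)+\pi_j(z_i)$ for polynomials $\pi_i$ of degree at most $2$ with $\pi_i(z_i)=0$. Writing $\pi_i(w)=c_i(w-z_i)^2+\mu_i(z_i-w)$, we get
$$
c_{ij}=c_i+c_j+\frac{\mu_i-\mu_j}{z_{ij}} .
$$
On $Y$ we have $\sum_{j\neq i}g_{ij}=-(a_i,a_i)=0$. Therefore $\sum c_{ij}g_{ij}=\sigma(\mu)$.

For the tensor in the last assertion, the quadratic form in \eqref{form} restricts to $-(\sum\mu_i\alpha_i)^2$. It vanishes only if $\mu_i$ is a polynomial of degree at most $2$ in $z_i$, that is, only if $\mu=0$ in $T_zM_{0,n}$.

It remains to show that $c'_{ij}=0$ for exceptional $i<j$. Subtracting $\sigma(\mu)$, we may assume that all $c_{kl}$ vanish. Take $p=1$. Then \eqref{test} reads
\begin{equation}\label{short}
\sum_{k<l}c'_{kl}\,z_{kl}\,\langle b_k,b_l\rangle=0,
\end{equation}
where $\langle b,b'\rangle=(b,eb')$ is a symplectic form on $\mathfrak v_{-1}$. We claim that there is a subspace $\Pi\subset\g_{-1}$ with two properties.
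\begin{itemize}
\item[(a)] For every $k$, each element of $\Pi$ is the $\g$-component of a moment of weight $-1$ on $G/P_k$.
\item[(b)] For suitable $a_i,a_j\in\Pi$ there are two such moments over $a_i$ and two over $a_j$, whose differences $\beta_i,\beta_j\in\mathfrak v_{-1}$ satisfy $\langle\beta_i,\beta_j\rangle\neq0$.
\end{itemize}
Granting this, solve \eqref{moments} in $\Pi$ using two further indices. The alternating sum of \eqref{short} over the four choices in (b) gives $c'_{ij}=0$.

In type $C$, consider the rank one elements $x\otimes y\in\mathfrak{sl}_{2k}$, where $x\in\C^{2k}$ has weight $-1$ and $y$ runs over a symplectic plane of weight $0$. In type $B$, write $\mathfrak{so}_{2k+2}=\bigwedge^2(\mathfrak v\oplus\C x_0)$ and consider $\mathfrak v_{-1}\wedge(x_1+\sqrt{-1}\,x_0)$, where $x_0$ and $x_1\in\mathfrak v_0$ are unit vectors. In both cases we get a plane in the closure of the minimal orbit. It projects onto a plane $\Pi$ of short root vectors of $\g$, and onto a symplectic plane in $\mathfrak v_{-1}$. The automorphism $a+b\mapsto a-b$ preserves the minimal orbit. So (a) and (b) hold.

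In type $G_2$, take $\Pi=\g_{-1}$. It is the space of binary cubics for the ${\rm SL}_2$ centralizing $\theta^\vee$, while $\mathfrak v_{-1}$ and $\mathfrak v_0$ are the spaces of linear and quadratic forms. Every $x\wedge y$ with $x\in\mathfrak v_{-1}$ and $y\in\mathfrak v_0$ is a moment on $Q^5$. Its $\g$-component is the product $xy$, up to a fixed scalar. For the other two flag varieties, $\g_{-1}$ lies in a nilradical. This gives (a). A cubic $a_i$ with distinct roots has three such factorizations, so we can arrange $\beta_i\neq0$. A general ${\rm SL}_2$-translate of $(a_i,\beta_i)$ serves as $(a_j,\beta_j)$ in (b).
\end{proof}

\section{The Torelli theorem}\label{torelli}

The following statement completes the proof of Theorem~\ref{main}. Objects attached to the second moduli space carry a prime.

\begin{Proposition}\label{mobius}
Let $\varphi:\cM_L(z^0)\dashrightarrow\cM'_{L'}(z'^0)$ be a pseudo-isomorphism, where both types are large and both weights are amply stable. Then $n=n'$, and there are a M\"obius map $m$ with $m(S)=S'$ and a constant $c\neq0$ such that
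$$
(\varphi^*\Phi',\varphi^*\Phi')=c\,m^*(\Phi',\Phi')
$$
for every Higgs field $\Phi'$ on a general bundle.
\end{Proposition}

\begin{proof}
The map $\varphi$ identifies $U$ and $U'$ outside codimension $2$. So it identifies their line bundles, sections and tensors. Replace $L'$ by a multiple which is very ample and whose section ring at $z'^0$ is generated in degree one. The original weight on the source plays no further role, and from now on $L$ denotes the class $\varphi^*L'$. Let $D$ be the prime divisor corresponding to $\Theta'$. Set
$$
\cA_k=A'_{k\lambda'},\qquad F'_k(z')=V'_{kL'}(z')\subset\cA_k .
$$
Let $\cT$ and $\cT'$ be the universal covers of $M_{0,n}$ and $M_{0,n'}$, that is, the Teichm\"uller spaces. We choose base points over $z^0$ and $z'^0$, and denote them by the same letters.

\medskip
\noindent\emph{Step 1: a holomorphic form on $\cT$.}
We have $V_{kL+jD}(z^0)\cong V'_{kL'+j\Theta'}(z'^0)\subset\cA_k$, with equality for large $j$. So Proposition~\ref{derivation} applies, and $\varphi$ identifies $\cR(z^0)$ with $\cA=\bigoplus\cA_k$.

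For every $z$, the ratios of elements of $\cR(z)$ of equal degree form the whole field $\C(X)^G$. Indeed, every element of this field is a ratio of sections of some class $\nu$. The class $kL-\nu$ is effective for large $k$, because $L'$ is ample and effectivity does not depend on $z$.

Ratios of elements of $\cA_1$ give local coordinates at every point of $U'^\circ$. Hence a graded derivation of $\cA$ induces a regular vector field on $U'^\circ$, which vanishes by Lemma~\ref{open}. Such a derivation therefore acts on each $\cA_k$ as multiplication by a rational function. This function is constant, since $\cA_k$ has finite dimension. It follows that a connected holomorphic family of graded automorphisms of $\cA$ induces a single automorphism of $\C(U')$. So the local trivializations of $\cR$ continue $\varphi$ uniquely to isomorphisms
$$
\psi_z:\C(X)^G\longrightarrow\C(U'),\qquad z\in\cT .
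$$

For $\mu\in T_z\cT$, let $\varpi(\mu)$ be the image of $\sigma(\mu)$ under $\psi_z$. Apply \eqref{wronski} to $\nu=L+jD$ with $j$ large. It shows that $W_{\varpi(\mu)}$ maps $\cA_1^{\otimes4}$ to $\cA_4$, and this map is holomorphic in $(z,\mu)$. Thus $\varpi(\mu)$ is regular on $U'^\circ$, and $\varpi$ is a holomorphic $1$-form on all of $\cT$ with values in $\cQ'$. At $z^0$ it equals $\varphi_*\sigma$. By Proposition~\ref{regular}, it maps $T_{z^0}\cT$ isomorphically onto $\sigma'(T_{z'^0}\cT')$. In particular $n=n'$.

\medskip
\noindent\emph{Step 2: two heat equations.}
Near $z^0$, trivialize $\cR$ and let $F_k(z)\subset\cA_k$ be the image of $V_{kL}(z)$. Then $F_k(z^0)=F'_k(z'^0)$.

By Lemma~\ref{open}, we can choose a second order operator $H_q$ on $\cA$ with symbol $q$, depending linearly on $q\in\cQ'$. For this we use the $\Omega_{ij}$ and their analogues for $\mathfrak v$. Suppose that two rational second order operators preserve $\cA_k$ and have the same symbol. Their difference has order at most one and its symbol is a regular vector field on $U'^\circ$. As in Step 1, the difference is a scalar.

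It follows from \eqref{heat} that the derivative of $F'_k$ along $\mu'$, as an element of $\Hom(F'_k,\cA_k/F'_k)$, is
\begin{equation}\label{vel1}
H_{\sigma'(\mu')}/\kappa'_k .
\end{equation}
For $F_k$, write $\kappa_k\partial-H=\kappa_k\delta-\overline H$. The operator $\overline H$ is linear over the base and has the same symbol as $H$. It preserves $\cR_k$ by Proposition~\ref{derivation}. In our trivialization, $\delta$ differs from ordinary differentiation by a graded derivation of $\cA$, hence by scalars. So the derivative of $F_k$ along $\mu$ is
\begin{equation}\label{vel2}
H_{\varpi(\mu)}/\kappa_k .
\end{equation}

For subspaces $B_1\subset\cA_1$ and $B_4\subset\cA_4$, consider the linear map
$$
W(B_1,B_4):\ \cQ'\longrightarrow\Hom\big(B_1^{\otimes4},\cA_4/B_4\big),\qquad q\longmapsto W_q .
$$
By \eqref{wronski}, $W(F_1,F_4)$ kills the image of $\varpi$, and $W(F'_1,F'_4)$ kills the image of $\sigma'$. Since $L'$ is very ample, the kernel of $W(F'_1,F'_4)$ at $z'^0$ consists of the tensors regular on $U'$. By Proposition~\ref{regular}, this kernel is exactly the image of $\sigma'$.

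The map $z'\mapsto(F'_1,F'_4)$ to the product of Grassmannians is an immersion at $z'^0$. Indeed, suppose that its derivative along $\mu'$ vanishes. Differentiate \eqref{wronski} along $\mu'$, keeping the $\mu'_i$ constant. This shows that $\sum\big((\mu'_i-\mu'_j)/z'_{ij}\big)^2g_{ij}$ is regular on $U'$. So $\mu'=0$ by Proposition~\ref{regular}.

We now show that the constants $\kappa_k$ and $\kappa_k'$ are proportional. At the base points, choose $q=\varpi(\mu)=\sigma'(\mu')\neq0$. Both $\bigoplus F_k$ and $\bigoplus F'_k$ are families of subalgebras of $\cA$. So for $s\in F'_1$ the Leibniz rule gives
$$
H_q(s^k)\ \equiv\ \frac{\kappa_k}{\kappa_1}\,ks^{k-1}H_qs\ \equiv\ \frac{\kappa'_k}{\kappa'_1}\,ks^{k-1}H_qs\pmod{F'_k}.
$$
Since $F'_1$ generates $F'_4$, the derivative of $F'_1$ along $\mu'$ is nonzero. For general $s$, the section $H_qs$ therefore has a pole along $\Theta'$, while $s$ does not vanish along $\Theta'$. Thus $s^{k-1}H_qs\notin F'_k$. We conclude that $\kappa_k=c\,\kappa'_k$ for all $k$, where necessarily $c=h^\vee/h'^\vee$.

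\medskip
\noindent\emph{Step 3: a local map between Teichm\"uller spaces.}
Fix a complement $C$ to $\sigma'(T_{z'^0}\cT')$ in $\cQ'$. For a short ray $z(t)$ from $z^0$, define a path $z'(t)$ from $z'^0$ by the differential equation
$$
\varpi(\dot z)-c\,\sigma'(\dot z')\in C .
$$
Let $\Delta(t)$ be the difference between $(F_1,F_4)(z(t))$ and $(F'_1,F'_4)(z'(t))$, in a chart of the product of Grassmannians.

The map $W(F'_1,F'_4)$ kills $\sigma'(\dot z')$ and is uniformly injective on $C$. Its value on $\varpi(\dot z)$ is $O(|\Delta|)$, because $W(F_1,F_4)$ kills $\varpi(\dot z)$. Hence
$$
\varpi(\dot z)-c\,\sigma'(\dot z')=O(|\Delta|).
$$
By \eqref{vel1} and \eqref{vel2}, $\dot\Delta=O(|\Delta|)$. Since $\Delta(0)=0$, Gronwall's lemma gives $\Delta\equiv0$.

Varying the ray, we obtain a germ of holomorphic map $\phi:(\cT,z^0)\to(\cT',z'^0)$ with $F_k=F'_k\circ\phi$ for $k=1,4$. For any tangent vector $\mu$ near $z^0$, the tensor $\varpi(\mu)$ lies in the kernel of $W(F'_1,F'_4)$. So it equals $c\,\sigma'(\mu')$ for some $\mu'$. By \eqref{vel1} and \eqref{vel2}, the pair $(F'_1,F'_4)$ has the same derivative along $\mu'$ as along $d\phi(\mu)$. Since it is an immersion, $\mu'=d\phi(\mu)$. Therefore
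\begin{equation}\label{pullback}
\varpi=c\,\phi^*\sigma'\qquad\text{near }z^0 .
\end{equation}

\medskip
\noindent\emph{Step 4: continuation.}
Let $\chi$ be a cross-ratio on $M_{0,n'}$, and choose $\Lambda$ as in Lemma~\ref{open}. By \eqref{pullback},
$$
d\log(\chi\circ\phi)=c^{-1}\Lambda\circ\varpi .
$$
The right hand side is holomorphic on $\cT$, and it is closed because it is closed near $z^0$. So $\chi\circ\phi$ extends to a nowhere vanishing holomorphic function on $\cT$. The cross-ratios embed $M_{0,n'}$ as a closed subvariety of a torus. Hence $\phi$ extends to a holomorphic map $\cT\to\cT'$.

The same construction for $\varphi^{-1}$ gives $\phi':\cT'\to\cT$, with constant $c^{-1}$. By \eqref{pullback}, both composites fix the base point and have derivative the identity there. Teichm\"uller spaces are bounded domains, so both composites are the identity by Cartan's uniqueness theorem. Thus $\phi$ is biholomorphic.

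By the theorem of Royden and Earle--Kra (\cite{Ro71,EK74}), for $n\geq5$ every biholomorphism of the Teichm\"uller space of the $n$-punctured sphere is induced by a mapping class. So there is a M\"obius map $m$ with $m(S)=S'$ and $d\phi_{z^0}=m_*$. At $z^0$, equation \eqref{pullback} now reads $\varphi_*\sigma(\mu)=c\,\sigma'(m_*\mu)$. By \eqref{gaudin}, this is the stated identity.
\end{proof}

\section{The automorphism group}\label{autos}

As in \cite{BGM13,AFKM}, we recover a bundle from its space of Higgs fields. In our setting the quadratic part of the Hitchin map is enough.

\begin{proof}[Proof of Theorem~\ref{iso}]
After composing with a M\"obius map, we may assume that $m$ is the identity in Proposition~\ref{mobius}. If $H^0(\pad E\otimes\O(1))=0$, then the Higgs fields generate $(\pad E)^\vee\otimes K_{\P^1}$. Since the types are very large, this holds outside codimension $2$ in $U^\circ$ and in $U'^\circ$.

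Let $E$ be general and put $E'=\varphi(E)$. For $y\notin S$, the kernel of evaluation at $y$ is the radical of the quadratic form $(\Phi,\Phi)(y)$ on $T^*_EU$. By Proposition~\ref{mobius}, $d\varphi$ matches these kernels for $E$ and $E'$. So it identifies the two bundles generated by the Higgs fields. Dually, we get an isomorphism of vector bundles
$$
\iota_E:\pad E\longrightarrow\pad E' .
$$

Fix $y\notin S$, and let $\ad_y$ be the bundle on $U$ with fibers $(\ad E)_y$. Consider the open subset of $U^\circ$ where $\varphi$ is an isomorphism into $U'$ and the Higgs fields generate. On it, evaluation at $y$ on $\varphi(E)$ factors through evaluation at $y$ on $E$, because it does so generically. The resulting map $\ad_y\to\varphi^*\ad'_y$ is a similitude of orthogonal bundles of the same rank. Hence it is an isomorphism.

Pull back the Lie bracket of $\ad'_y$ by this map. We obtain a $G$-equivariant morphism to $\Hom(\bigwedge^2\g,\g)$, defined on $X$ outside codimension $2$. Since $X$ is smooth and projective, it is constant. Its value is invariant, so it is a multiple $\beta(y)$ of the bracket of $\g$. Comparing Killing forms shows that $\beta(y)^2$ is a nonzero number independent of $y$. So $\beta$ is constant, and after rescaling $\iota_E$ is an isomorphism of Lie algebra bundles.

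The outer class of $\iota_E$ is constant on the connected curve $\P^1\setminus S$. After composing with an isomorphism of pinned groups, $\iota_E$ is therefore induced by an isomorphism of $G_{\rm ad}$-bundles over $\P^1\setminus S$. At $z_i$ this isomorphism is an element of $G_{\rm ad}(\C((t)))$ which conjugates one standard parahoric subgroup to another. The Iwahori subgroups of a parahoric subgroup are conjugate within it. So, after a change of local trivialization, this element lies in $N(I)$ and defines $\omega_i\in\Omega$. Both bundles are topologically trivial, so $\prod\omega_i=1$ and $E'\cong el_\omega(E)$.

There are only finitely many modular maps. Hence one of them agrees with $\varphi$ on a dense set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{aut}]
The type is very large by Lemma~\ref{criteria}, and $L_F$ is amply stable by Lemma~\ref{fano}. Every element of $\Omega$ preserves $I$, so the elementary transformations form a group isomorphic to $Z^{n-1}$. Modular maps preserve the anticanonical class. So the semidirect product acts on $\cM_F$, and by Theorem~\ref{iso} it maps onto $\Aut(\cM_F)$.

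Suppose that an element acts trivially. The differentials $(\Phi,\Phi)$ span $H^0(K_{\P^1}^2(S))$, because $\sigma$ is injective. This linear system is very ample, so the M\"obius component is trivial. For general $E$, the element then induces an automorphism of $\pad E$ which acts trivially on $H^1(\pad E)$, hence on the Higgs fields. Since these generate, the automorphism is the identity. Thus the outer component and all the $\omega_i$ are trivial.
\end{proof}

\section{Symplectic bundles with $2k+1$ lines}\label{symp}

The type in Proposition~\ref{example} is not large: transvections contribute a subvariety of dimension $\dim X-1$ to $I_G$.

\begin{proof}[Proof of Proposition~\ref{example}]
Let $y_1,\dots,y_n\in\C^{2k}$ span the $n$ lines. By the fundamental theorems of invariant theory, $A$ is the polynomial ring in the symplectic products $x_{ij}=\langle y_i,y_j\rangle$, $i<j$. There are no Pfaffian relations, since $n<2k+2$. So $A=\O(\bigwedge^2\C^n)$, graded by the torus $(\C^*)^n$. Identify $\lambda_i$ with an integer, and put $N=\frac12\sum\lambda_i$. Let $x^0\in\bigwedge^2\C^n$ be the point with coordinates $z_{ij}$. We claim that
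\begin{equation}\label{mult}
V_{(\ell;\lambda)}(z)=\{F\in A_\lambda\mid{\rm mult}_{x^0}F\geq N-\ell\}.
\end{equation}

By \eqref{gauge}, on the family of Paragraph~\ref{theta} the function $x_{ij}$ becomes
$$
\langle y_i,u(z_{ij}/\epsilon)y_j\rangle=\langle y_i,y_j\rangle+\epsilon^{-1}z_{ij}\,r(y_i)r(y_j)
$$
for a suitable linear form $r\neq0$. Rescale the vectors so that $r(y_i)=1$. Then $F\in A_\lambda$ becomes $\epsilon^{-N}F(x^0+\epsilon b)$, with $b=(\langle y_i,y_j\rangle)$. Let ${\bf1}=(1,\dots,1)$. The bivectors $b$ that occur are the sums of an element of ${\bf1}\wedge\C^n$ and a bivector of rank at most $2k-2$.

The multiplicity of $F$ is constant along the torus orbit of $x^0$. So its leading form at $x^0$ is invariant under translation by the tangent space to this orbit. Modulo ${\bf1}\wedge\C^n$, this tangent space is $z\wedge\C^n$. Every nondegenerate bivector of the $2k$-dimensional space $\C^n/\C{\bf1}$ is the sum of some $z\wedge t$ and a bivector of rank $2k-2$. Therefore the leading form does not vanish at a general $b$. So $F$ has a pole of order exactly $N-{\rm mult}_{x^0}F$ along $\Theta$, which proves \eqref{mult}.

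In the coordinates $x_{ij}/z_{ij}$, which are symmetric in $i$ and $j$, the point $x^0$ is $(1,\dots,1)$. Thus the ring $\bigoplus_\nu V_\nu(z)$ does not depend on $z$, and neither does any $\cM_L(z)$. The group $S_n$ acts on this ring by permuting the new coordinates.

Now take $\lambda_i=2p$ for all $i$ and $\ell=np-1$, with $p$ large. The toric variety $T=\Proj\bigoplus_jA_{j\lambda}$ has dimension $n(n-3)/2=2k^2-k-1$. By \eqref{mult}, $\cM_L$ is the blow-up of $T$ at the image of $x^0$, which lies in the open orbit. The action of $S_n$ on this orbit is faithful.

It remains to check that $L$ is amply stable. By the computation above, the general point of $\Theta$ is semistable and $\Theta$ dominates the exceptional divisor. Every other prime divisor of $\Bun_z$ is cut out by an irreducible homogeneous element of $A$. A point of $\bigwedge^2\C^n$ with at most one vanishing coordinate is stable for the torus. So each of these divisors is generically semistable and dominates a divisor of $T$. It now suffices to show that the non-stable points of $\cM_L$ have codimension at least $2$.

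Such a point is represented by a stable bundle for a proper Levi subgroup. This is a direct sum, and each of the $n$ lines lies in one summand. Consider a summand of largest rank. If it is symplectic of rank $2k'\leq2k-2$, the dimension of the family is at most
$$
n(2k'-1)-k'(2k'+1)\ \leq\ \dim T-3 .
$$
If it is isotropic of rank $k'\leq k$, the dimension is at most
$$
n(k'-1)-(k'^2-1)\ \leq\ k(k-1)\ \leq\ \dim T-3 .
$$
Hence the general point of every divisor of $\Bun_z$ is stable.
\end{proof}

\end{document}
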